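# Self-Similarity and Localization in the Pattern Expansion of Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pattern expansion of Shen, Nussinov and Liu writes the couplings of a spin glass as a sum of Mattis interactions, extracted one ground state at a time, plus a residual. Their simulations suggest that the residual of the Sherrington-Kirkpatrick (SK) model is again an SK model, while that of the Edwards-Anderson (EA) model breaks into small clusters. We study both claims rigorously. For the SK model on $N$ spins, the predicted decay factor $1-4e_0^2/N$ is correct at every fixed step, but self-similarity fails. Each step lowers the sum of coupling products around four-cycles by an explicit constant, and the discrepancy becomes macroscopic within order $N$ steps. For the EA model in any dimension $d$, we determine the residual after $\kappa$ steps throughout the range $1\ll\kappa\ll N$. Its mean square is asymptotic to $1/(2\kappa\ln\kappa)$. To leading order it is an explicit sum of isolated single bonds and frustrated plaquettes, in the ratio $1:(2d-2)$.

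## 1 Introduction

The EA model [1] and the SK model [2] share a Hamiltonian and differ in their interaction graph. How much of the mean-field theory [3] survives on a lattice is a long-standing question. Procedures that apply equally to both models, and bring out their differences, are therefore valuable.

One such procedure starts from the Mattis interaction [4], whose ground state is a prescribed pattern. Sums of these interactions are Hopfield models [5]. Shen, Nussinov and Liu [6] proposed to subtract from a given coupling matrix its best Mattis approximation, and then to repeat. For the SK model they found Gaussian histograms of the residual couplings. They conjectured that the residual remains an SK model, and deduced a decay law from that assumption. For the EA model they saw a decay that slows down, and a residual made mostly of single bonds and frustrated plaquettes. They gave no law for either EA observation.

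The procedure is an instance of matching pursuit [7], whose worst-case rate is known [8]. It is closely related to cut decompositions of matrices [9,10], and on a chain it reduces to greedy binary quantization [11]. To our knowledge, none of that work determines the rate or the residual for spin-glass disorder. The difficulty is that after one step the couplings are no longer independent Gaussians.

In this work we control the dependent residual in both models. For the SK model, we prove the decay law of Ref. [6] at every fixed order and disprove the self-similarity from which it was deduced. For the EA model, we find the decay law with its constant, and identify which bonds survive and with what amplitudes. The proofs are in the Supplementary Information.

## 2 Formalism

The Hamiltonian is $\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j$, with $N$ Ising spins and bond set $\mathcal E$. For functions on bonds we write $a\cdot b=\sum_e a_eb_e$ and $\|a\|^2=a\cdot a$. A pattern $\xi\in\{\pm1\}^N$ defines the Mattis interaction $\Xi_{ij}=\xi_i\xi_j$.

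Starting from $J^{(0)}=J$, let the pattern $\xi^{(\kappa)}$ maximize $|J^{(\kappa-1)}\cdot\Xi|$, with ties broken in any way. Set

$$\alpha_\kappa=\frac{J^{(\kappa-1)}\cdot\Xi^{(\kappa)}}{|\mathcal E|},\qquad J^{(\kappa)}=J^{(\kappa-1)}-\alpha_\kappa\Xi^{(\kappa)}. \tag{1}$$

With $\rho_\kappa^2=\|J^{(\kappa)}\|^2/|\mathcal E|$, it follows that

$$J^{(\kappa)}\cdot\Xi^{(\kappa)}=0,\qquad \rho_\kappa^2=\rho_{\kappa-1}^2-\alpha_\kappa^2. \tag{2}$$

In the SK model, $J$ is a symmetric matrix with zero diagonal and independent $\mathcal N(0,1/N)$ entries above it. In the EA model, the sites form the box $\{1,\dots,L\}^d$ with free boundaries, and nearest-neighbor couplings are independent $\mathcal N(0,1)$. There a checkerboard flip turns $\Xi$ into $-\Xi$, so we may take $\alpha_\kappa\ge0$.

All limits are in probability as $N\to\infty$, and "whp" means with probability tending to one.

## 3 Limits of Self-Similarity in the Sherrington-Kirkpatrick Model

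Let $-e_0\approx-0.763$ be the limiting ground-state energy per spin. Let $\gamma(q)$, $0\le q<1$, be the zero-temperature Parisi order parameter [12,13]. Define $\chi$ by $\chi'=-\gamma$ and $\int_0^1\chi=e_0$, and put

$$\Gamma=16e_0\int_0^1(\chi-e_0)^2(2\chi+e_0)\,dq. \tag{3}$$

We have $\chi\ge0$ (Sec. S2), and $\gamma$ is not identically zero [14]. Hence $\Gamma>0$.

To test self-similarity we use the four-cycle sum

$$W(X)=\sum_{i,j,k,l\ \mathrm{distinct}}X_{ij}X_{jk}X_{kl}X_{li}.$$

Frustrated cycles contribute negatively to it. For an SK matrix it has mean zero and variance less than 8.

**Theorem 1.** *In the SK model the following hold.*

*(a) For each fixed $\kappa\ge1$, the overlaps between distinct patterns up to order $\kappa$ tend to zero, and*

$$N|\alpha_\kappa|\to2e_0,\qquad \frac{\|J^{(\kappa)}\|^2}{\|J^{(\kappa-1)}\|^2}=1-\frac{4e_0^2+o(1)}{N}.$$

*(b) For each fixed $\kappa$, $\;W(J^{(\kappa)})-W(J)\to-\kappa\Gamma$.*

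*(c) There is $c>0$ such that, for every $t\in(0,c)$, there are sets $\mathcal T_N$ of matrices with $\mathbb P(J\in\mathcal T_N)\to1$ and the following property. Whp, for at least $ctN$ of the steps $\kappa\le tN$, no positive multiple of $J^{(\kappa)}$ lies within operator-norm distance $ct$ of $\mathcal T_N$.*

Part (a) is the law predicted in Sec. S2 of Ref. [6]. It needs proof already at $\kappa=2$. Subtracting the ground state of $-J$ adds a ferromagnetic term to $J$, which could in principle create a much deeper ground state.

Part (b) shows that the expansion accumulates frustration at a constant rate. A histogram of couplings cannot detect this, because each entry moves by only $O(\kappa/N)$, against a typical size $N^{-1/2}$.

Part (c) shows that the effect is macroscopic. Averaging over steps gives a deterministic $\kappa_N\le tN$ at which the rescaled residual cannot be coupled to an SK matrix with vanishing operator-norm error.

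## 4 Decay and Localization of the Edwards-Anderson Residual

Call a unit vector $n$ on the bonds a *defect* if it has one of two forms:

- $\pm1$ on a single bond;
- $\pm\frac12$ on the four bonds of a plaquette, with an odd number of minus signs.

These are the normals of the edge and four-cycle inequalities of the cut polytope [15]. Every Mattis interaction satisfies $\Xi\cdot n=\pm1$. Hence step $\mu$ changes the amplitude of a defect by exactly $\pm\alpha_\mu$, and a defect survives as long as $J\cdot n>\sum_\mu\alpha_\mu$.

Per bond there are asymptotically $2$ single-bond defects and $4(d-1)$ plaquette defects. Each $J\cdot n$ is a standard Gaussian variable $g$. Define $S$ by

$$(4d-2)\,\mathbb P(g>S)=\frac1{2\kappa},\qquad\text{so that}\quad S^2\sim2\ln\kappa. \tag{4}$$

**Theorem 2.** *In the EA model, fix $d\ge1$ and let $\kappa\to\infty$ with $\kappa/N\to0$.*

*(a) The residual norm obeys*

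$$\frac{\|J^{(\kappa)}\|^2}{|\mathcal E|}=\frac{1+o(1)}{2\kappa\ln\kappa}.$$

*(b) The coefficients satisfy $\sum_{\mu\le\kappa}\alpha_\mu=S+o(1/S)$. For all but $o(\kappa)$ of the steps $\mu\in[\kappa,2\kappa]$,*

$$\alpha_\mu=\frac{1+o(1)}{\mu\sqrt{2\ln\mu}}.$$

*(c) The residual itself is given by*

$$\Big\|J^{(\kappa)}-\sum_n(J\cdot n-S)_+\,n\Big\|=o\big(\|J^{(\kappa)}\|\big). \tag{5}$$

*The sum has $(1+o(1))|\mathcal E|/(2\kappa)$ nonzero terms, and all but a vanishing fraction of them are isolated. The fraction of single bonds tends to $1/(2d-1)$, and the others are frustrated plaquettes. The empirical law of the rescaled amplitudes $S(J\cdot n-S)$ tends to the exponential law of mean one.*

Equation (5) gives the residual directly in terms of the original couplings, without any ground-state computation. Single bonds make up one third of the defects in two dimensions and one fifth in three. No other shape appears because, among unit vectors on the lattice, defects have the shallowest ground state and so erode most slowly (Lemma 5).

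The theorem also bounds the excitations studied in Ref. [6]. Let $\Xi'$ and $\Xi_0$ correspond to ground states of $J-J^{(\mu)}$ and of $J$. The excitation energy satisfies

$$J\cdot(\Xi_0-\Xi')\le J^{(\mu)}\cdot(\Xi_0-\Xi')\le2|\mathcal E|\,\alpha_{\mu+1}.$$

For most $\mu\in[\kappa,2\kappa]$ it is therefore at most $(2+o(1))/(\mu\sqrt{2\ln\mu})$ per bond.

## 5 Discussion

In both models the expansion leaves frustrated four-cycles behind. In the SK model the excess frustration is spread over the whole matrix, and at fixed order it is invisible in the ground-state energy. On the lattice it sits on rare plaquettes, which dominate the residual together with rare strong bonds.

The fast initial decay seen for the EA model does not persist. The error falls only as $1/(\kappa\ln\kappa)$, with a constant that does not depend on the dimension. This tail comes from exceptionally large local couplings. The clusters in the residual are therefore not, by themselves, evidence about the geometry of low-energy excitations.

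Several questions remain open. Theorem 1(a) is proved for fixed $\kappa$, and we have not determined the SK decay rate at $\kappa\sim N$. Theorem 1(c) does not exclude a Gaussian histogram in that regime. The constant in Theorem 2(a) is specific to Gaussian disorder.

# Supplementary Information

## S1 Near-Ground States of the SK Model

Write

$$q(\sigma,\tau)=\sigma^T\tau/N,\qquad m_p(\sigma)=\sigma^TJ^p\sigma/N,\qquad U=-\mathcal H=Nm_1/2.$$

Call $\sigma$ an *$\eta$-ground state of sign $s$* if $s\,m_1(\sigma)\ge2e_0-\eta$. Whp, $J$ lies in the convex set $\Omega=\{\|J\|_{\rm op}\le3\}$. We use two known results.

**(F1)** For each $\ell$, $\eta$ and sign, whp there are $\ell$ $\eta$-ground states with pairwise overlaps at most $\eta$ in absolute value [16, Theorem 1.1].

**(F2)** Let $\nu$ have a log-concave density with respect to the law of a standard Gaussian vector $G$, and let $\bar x$ be its mean. A 1-Lipschitz function deviates from its $\nu$-mean by more than $u$ with probability at most $2e^{-u^2/2}$ [17]. Every convex $\phi$ satisfies $\int\phi(x-\bar x)\,d\nu\le\mathbb E\phi(G)$ [18].

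Fix $k$ and signs $s_1,\dots,s_k$. For a tuple $\tau=(\tau^1,\dots,\tau^k)$ and $I\subset\{1,\dots,k\}$, let $\tau^I$ be the sitewise product of the members in $I$. Call $\tau$ *$\eta$-good* if each $\tau^\mu$ is an $\eta$-ground state of sign $s_\mu$, and $|q(\tau^I,\tau^{I'})|\le\eta$ for all distinct $I,I'$ of odd size.

If $\ell$ configurations have pairwise overlaps at most $1/\ell$, their squared overlaps with any other configuration sum to at most 2. So (F1) provides an $\eta$-ground state of either sign that is nearly orthogonal to any bounded number of given configurations, even if these depend on $J$. Adding one member at a time shows that good tuples exist whp.

Fix a reference tuple $\theta$ with $\theta^1\equiv1$, in which the $2^{k-1}$ values of $(\theta_i^2,\dots,\theta_i^k)$ occur equally often, to within one. These values divide the sites into classes. Call a tuple *balanced* if it is the image of $\theta$ under a signed permutation of the sites. By Fourier inversion on $\{\pm1\}^{k-1}$, an $\eta$-good tuple becomes balanced after changing $O(\eta N+1)$ sites.

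Put

$$w(J,\tau)=1_\Omega(J)\prod_\mu\frac{e^{\beta s_\mu U(\tau^\mu)}}{Z_{s_\mu}(J)},\qquad Z_s=\sum_\sigma e^{\beta sU(\sigma)}.$$

Let $\nu_\tau$ be the law of $J$ reweighted by $w(\cdot,\tau)$. This weight is log-concave in $J$, because $\ln Z_s$ is convex.

**Lemma 1.** *Let $f(J;\tau)$ be invariant under simultaneous signed permutations. Suppose that on $\Omega$ it is $K$-Lipschitz in $J$ (operator norm) and in the vectors $\tau^\mu/\sqrt N$. For every $\varepsilon>0$ there are $\beta$ and $\eta$, depending only on $\varepsilon,k,K$, such that whp all $\eta$-good $\tau$ satisfy*

$$|f(J;\tau)-\bar f|\le\varepsilon,\qquad \bar f=\int f(\cdot\,;\theta)\,d\nu_\theta.$$

*Proof.* After shrinking $\varepsilon$ and $\eta$, it suffices to treat balanced tuples. By symmetry, $f(\cdot\,;\tau)$ has $\nu_\tau$-mean $\bar f$ for each of them. Since $\sum_\tau w\le1$, (F2) gives

$$\mathbb E\sum_{\tau\ \rm balanced}w(J,\tau)\,1\{|f-\bar f|>\varepsilon\}\le2e^{-N\varepsilon^2/4K^2}.$$

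Whp the sum is thus below $e^{-N\varepsilon^2/8K^2}$. It remains to show that each good tuple has a larger weight than this.

Let $\langle\cdot\rangle$ denote the Gibbs average at $\beta\ge2$. Gaussian integration by parts gives $\mathbb E\langle U\rangle=\frac{\beta N}2(1-\mathbb E\langle q^2\rangle)$, and $\mathbb E\max U\le N$. So two Gibbs samples satisfy $\mathbb E\langle1-|q|\rangle\le2/\beta$.

Describe one sample by the sites where it differs from the other. This bounds the mean Gibbs entropy by $NH(1/\beta)+\ln(N+1)$, where $H$ is the binary entropy. By Gaussian concentration, whp $\ln Z_\pm\le N(\beta e_0+H(1/\beta)+o(1))$. Every $\eta$-good tuple therefore has

$$w\ge\exp\{-kN(\beta\eta/2+H(1/\beta)+o(1))\}.$$

Take $\beta$ large and then $\eta$ small. ∎

**Lemma 2.** *For every $\varepsilon$ there is $\eta$ such that whp the following holds for all $\eta$-good $\tau$ and all $I,I'$ of odd size. The number $f=(\tau^I)^TJ\tau^{I'}/N$ is within $\varepsilon$ of $2e_0s_\mu$ if $I=I'=\{\mu\}$, and within $\varepsilon$ of zero otherwise.*

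*Proof.* The first case follows from the definition of a good tuple.

If $I\ne I'$, reverse one member $\tau^\mu$ with $\mu\in I\triangle I'$. The tuple stays good and $f$ changes sign, so Lemma 1 makes $f$ small.

Now let $I=I'$ have size $p\ge3$. Apply Lemma 1 to $p$-tuples with signs $(s_\mu)_{\mu\in I}$. Take a good tuple made of $p$ groups of $\ell$ members, one group for each $\mu\in I$, with precision at most $\min(\eta,\ell^{-p})$. Choosing one member from each group gives $\ell^p$ products $\zeta$. Each $m_1(\zeta)$ is within $\varepsilon$ of the same number $\bar f$.

For a fixed tuple with these overlaps, $\sum_\zeta m_1(\zeta)$ is a centered Gaussian variable of variance at most

$$\frac2N\sum_{\zeta,\zeta'}q(\zeta,\zeta')^2\le\frac{4\ell^p}N.$$

A union bound over at most $2^{p\ell N}$ tuples shows that whp its modulus is at most $\sqrt{8p\ell^{p+1}}$. Hence $|\bar f|\le\varepsilon+\sqrt{8p\ell^{1-p}}$. Take $\ell$ large and rescale $\varepsilon$. ∎

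**Lemma 3.** *Put $C_\tau=(2e_0/N)\sum_\mu s_\mu\tau^\mu(\tau^\mu)^T$. For every $\varepsilon$ there is $\eta$ such that whp, for all $\eta$-good $\tau$, all $I$ of odd size and all $\sigma$,*

$$\frac{|\sigma^T(J-C_\tau)\sigma|}N+\frac{q(\sigma,\tau^I)^2}6\le2e_0+\varepsilon.$$

*Proof.* We first show that, for any fixed configuration $\zeta$,

$$\mathbb E\max_\sigma\,[\,m_1(\sigma)+q(\sigma,\zeta)^2/6\,]\le2e_0+o(1). \tag{S1}$$

Add a field $h\zeta$, with $|h|\le1/6$. By gauge invariance we may give this field independent random signs. By Jensen's inequality, the expected maximal energy can only increase if we then replace it by a Gaussian field of variance $\pi h^2/2$. Such a field is produced by $\lceil\pi h^2N/2\rceil$ extra SK spins frozen at $+1$. Freeing those spins gives

$$\mathbb E\max_\sigma[U/N+hq]\le e_0(1+\pi h^2/2)^{3/2}+o(1)\le e_0+3h^2+o(1).$$

Since $q^2/6=\max_h(2hq-6h^2)$, a finite grid of values of $h$ and Gaussian concentration give (S1).

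Next let $M$ be the mean of $\nu_\theta$. By permutation symmetry, $M_{ij}$ for $i\ne j$ depends only on the classes of $i$ and $j$. These entries are $O(1/N)$, because $\|M\|_{\rm op}\le3$. Up to $O(1/N)$ in operator norm, $M$ thus acts within the span of the class indicators.

The vectors $\theta^I/\sqrt N$ with $|I|$ odd form an asymptotically orthonormal basis of that span. The matrix elements of $M$ in this basis are the means $\bar f$ of the functions in Lemma 2. Lemmas 1 and 2 and the existence of good tuples give $\|M-C_\theta\|_{\rm op}=O(\varepsilon)$.

For each sign $s$, the function

$$\phi(X)=\max_\sigma\,[\,s\,\sigma^TX\sigma/N+q(\sigma,\theta^I)^2/6\,]$$

is convex and 1-Lipschitz. By (F2) and (S1), $\int\phi(J-M)\,d\nu_\theta\le2e_0+o(1)$. Replace $M$ by $C_\theta$, apply Lemma 1, and rescale $\varepsilon$. ∎

## S2 Moments of the Couplings in a Near-Ground State

The projections of spin configurations on the eigenvectors of $J$ were computed with replicas by Mézard and Parisi [19]. We need three moments of these projections, as a tool, and derive them in the form required.

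**Lemma 4.** *Let $c_p=\int_0^1\chi^p$, so that $c_1=e_0$. For every $\varepsilon$ there is $\eta$ such that whp every $\eta$-ground state of sign $s$ satisfies*

$$|m_2-(1+3c_2)|\le\varepsilon,\qquad |s\,m_3-4(c_1+c_3)|\le\varepsilon.$$

*Proof.* Take $s=+$. Use the Gibbs weight $e^{\beta U+uV}$, where $V$ is an independent sum of pure $p$-spin Hamiltonians over all $p\ne2$, with coefficients $2^{-p}$. For large $\beta$ and $0<u\le1$, a Gibbs sample is an $\eta$-ground state with probability close to one. By Lemma 1 with $k=1$, it suffices to compute $\mathbb E\langle m_p\rangle$ as $N\to\infty$, then $u\to0$, then $\beta\to\infty$.

The perturbed model is generic, so its overlap array $(R_{ab})$ converges [20, Sec. 3.7]. The limit is nonnegative and ultrametric, and it satisfies the Ghirlanda-Guerra identities. The law of $R_{12}$ is the Parisi measure, whose distribution function we call $x$.

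Let $P_p$ be the part of $m_p=N^{-1}\sum\sigma_{i_0}J_{i_0i_1}\cdots J_{i_{p-1}i_p}\sigma_{i_p}$ in which all indices are distinct. We have

$$\max_i|(J^2)_{ii}-1|\to0,\qquad \operatorname{tr}J^3/N\to0,\qquad \sum_{i,j}|J_{ij}|^3/N\to0.$$

Hence, uniformly in $\sigma$,

$$m_1=P_1,\qquad m_2=P_2+1+o(1),\qquad m_3=P_3+2m_1+o(1).$$

Integrating by parts in the $p$ distinct couplings gives $\mathbb E\langle P_p\rangle=\beta^p\mathcal K(R,\dots,R)+O(1/N)$, where

$$\mathcal K(A_0,\dots,A_p)=\sum^*_{b_1}\cdots\sum^*_{b_p}\mathbb E\big\langle(A_0)_{b_0b_1}(A_1)_{b_1b_2}\cdots(A_p)_{b_pb_0}\big\rangle.$$

Here $b_0=1$. The sum over $b_j$ gives weight $1$ to each of the replicas $1,\dots,j$ and weight $-j$ to replica $j+1$. These are the weights of a joint cumulant, so $\mathcal K$ is invariant under cyclic shifts of its arguments.

In the limit, write $R_{ab}=\int_0^11\{R_{ab}>q\}\,dq$ and take $A_j=1\{R>q_j\}$. By cyclicity we may assume that $q_p$ is the smallest threshold. Ultrametricity then makes the last factor redundant.

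For a function $F$ of the first $j$ replicas and $a\le j$, the Ghirlanda-Guerra identities read

$$\sum^*_{b_j}\mathbb E\langle F\,1\{R_{ab_j}>q\}\rangle=x(q)\,\mathbb E\langle F\rangle.$$

Summing over $b_p,\dots,b_1$ in turn gives $\prod_{j<p}x(q_j)$. Integrating over the thresholds yields

$$\mathbb E\langle P_p\rangle\to(p+1)\int_0^1\Big(\beta\int_q^1x\Big)^p dq.$$

As $u\to0$, $x$ converges to the SK Parisi distribution $x_\beta$, by continuity of the Parisi functional and uniqueness of its minimizer [21]. As $\beta\to\infty$, $\beta x_\beta\to\gamma$ at continuity points in $[0,1)$. Indeed, every subsequential limit minimizes the zero-temperature functional [12, Sec. 3], and that minimizer is unique [13].

The functions $\chi_\beta(q)=\beta\int_q^1x_\beta$ are nonnegative and concave. The case $p=1$ gives $\int\chi_\beta\to e_0$. They are therefore uniformly bounded and converge on $[0,1)$ to $\chi$, which is consequently nonnegative. Bounded convergence finishes the proof. ∎

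## S3 Derivation of Theorem 1

**Part (a).** Suppose that the first $k$ patterns form an $o(1)$-good tuple $\tau$, with $N\alpha_\mu=2e_0s_\mu+o(1)$. Then $J^{(k)}=J-C_\tau+o(1)$ in operator norm.

There is a near-ground state of $J$ nearly orthogonal to these patterns, so $N|\alpha_{k+1}|\ge2e_0-o(1)$. Lemma 3 gives the matching upper bound. It also forces $q(\xi^{(k+1)},\tau^I)\to0$ for every $I$ of odd size. Hence $\xi^{(k+1)}$ is itself an $o(1)$-ground state of $J$, of sign $s_{k+1}=\operatorname{sgn}\alpha_{k+1}$, and the enlarged tuple is good.

There are finitely many sign sequences, so the induction goes through whichever one occurs. The statement about norms follows from (2).

**Part (b).** For symmetric $X$ with zero diagonal, put $d_i=(X^2)_{ii}$, with average $\bar d$, and define

$$T(X)=\operatorname{tr}X^4-\frac2N(\operatorname{tr}X^2)^2=W(X)+2\sum_i(d_i-\bar d)^2-\sum_{i,j}X_{ij}^4.$$

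At $X=J$, each term on the right is bounded in probability. Passing to $J^{(\kappa)}$ moves each entry by $O(1/N)$ and the vector $(d_i)$ by $O(N^{-1/2})$ in Euclidean norm. So $T$ and $W$ change by the same amount, up to $o(1)$.

One step is $X'=X-a(vv^T-\mathbb 1/N)$, where $v=\xi/\sqrt N$ and $a=N\alpha=\frac N{N-1}v^TXv$. For bounded $\|X\|_{\rm op}$, expanding the traces gives

$$T(X')-T(X)=-4a\,v^TX^3v+4a^2\,v^TX^2v-a^4+\frac{4a^2\operatorname{tr}X^2+4a\operatorname{tr}X^3}N+O(1/N). \tag{S2}$$

Take $X=J^{(k)}$. By part (a) and Lemma 2, $C_\tau v\to0$ and $C_\tau Jv\to0$. Thus $v^TX^pv=m_p(\xi^{(k+1)})+o(1)$ for $p\le3$. Also $\operatorname{tr}X^2/N\to1$ and $\operatorname{tr}X^3/N\to0$. Lemma 4 now turns the right side of (S2) into

$$-16c_1(2c_3-3c_1c_2+c_1^3)+o(1)=-\Gamma+o(1).$$

**Part (c).** Put $\varepsilon=ct$. Let $\mathcal T_N$ consist of the matrices $G\in\Omega$ with these properties:

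- $|T(G)|/N$, $|\operatorname{tr}G^2/N-1|$ and $|\operatorname{tr}G^3|/N$ are at most $\varepsilon$;
- both maxima of $\pm\sigma^TG\sigma/N$ are within $\varepsilon$ of $2e_0$;
- the conclusion of Lemma 4 holds, with a small tolerance that does not depend on $c$ or $t$.

Then $J\in\mathcal T_N$ whp. Call step $k$ *typical* if $J^{(k)}/\lambda_k$ is within $\varepsilon$ of $\mathcal T_N$ for some $\lambda_k>0$. Since $\|J^{(k)}\|$ decreases, a typical step has $\lambda_k^2\le2$, $\|J^{(k)}\|_{\rm op}\le5$ and $|T(J^{(k)})|=O(\varepsilon N)$.

For typical steps $j<k\le tN$, write $J^{(j)}-J^{(k)}=B-b\mathbb 1$, where $B$ has rank at most $k-j<N$. Evaluating on the kernel of $B$ gives $|b|\le10$, so $\|B\|_{\rm op}\le20$. The trace of the difference vanishes, so $N|b|\le20(k-j)$. The difference thus has trace norm at most $40(k-j)$. Consequently $T$ and $\operatorname{tr}X^2$ change by $O(k-j)$ between the two steps.

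Taking $j=0$ shows that $\lambda_k^2\ge\frac12$ for small $c$. At a typical step, the next pattern is an $O(\varepsilon)$-ground state of the nearby matrix $G$. By (S2), $T$ then decreases by at least $\lambda_k^4\Gamma/2\ge\Gamma/8$.

Suppose that fewer than $ctN$ steps are atypical. Summing over consecutive typical steps, $T$ decreases from its initial value by at least $(\Gamma/8-O(c))tN$. But $|T|=O(ctN)$ at both ends. For small $c$ this is a contradiction. ∎

## S4 Local Estimates for the EA Model

Write $r_k=J^{(k)}$ and $S_k=\sum_{\mu\le k}\alpha_\mu$, and put $\delta=S^{-4}$. Constants depend only on $d$ unless stated otherwise, and $S$ is large.

For a set $A$ of sites, let $\mathcal E(A)$ be the bonds inside $A$ and $\mathcal E_A$ the bonds touching $A$. Let $h_A(r)$ be the maximum of $\sum_{ij\in\mathcal E(A)}r_{ij}\sigma_i\sigma_j$. Let $V_n$ be the set of sites of a defect $n$.

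**Lemma 5.** *For $r$ supported on $\mathcal E(A)$,*

$$h_A(r)\ge\|r\|_1/(2d),\qquad h_A(r)\ge\|r\|.$$

*If $0<\vartheta\le1$ and $r\cdot n\le(1-\vartheta)\|r\|$ for all defects in $A$, then $h_A(r)\ge(1+c\vartheta)\|r\|$.*

*Proof.* The bonds split into $2d$ matchings. Satisfying one matching and randomizing everything else gives the first bound.

Normalize $\|r\|=1$, and let $U=\sum r_{ij}\sigma_i\sigma_j$ with uniformly random spins. Then $\mathbb EU^2=1$. The checkerboard flip gives $\max|U|=h:=h_A(r)$, so $h\ge1$.

For the last claim we round, as in the theory of low-degree Boolean functions [22]. Put $\omega=2(h^2-1)$, so that $\mathbb E|U-\operatorname{sgn}U|\le\mathbb E|U^2-1|\le\omega$. The quantity $r_{ij}\sigma_i\sigma_j$ is a quarter of the mixed second difference of $U$ in spins $i$ and $j$. Hence $r_{ij}$ is within $\omega$ of its nearest multiple $r^\circ_{ij}$ of $\frac12$.

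Suppose $\omega$ is small. The bounds $\|r\|_1\le2dh$ and $|r_e^\circ|\le2|r_e|$ give $\|r^\circ\|^2=1+O(\omega)$, and so $\|r^\circ\|=1$ exactly. Thus $r^\circ$ is a single bond or has four entries $\pm\frac12$. Four bonds that do not form a frustrated plaquette can all be satisfied, which would give $h\ge2-O(\omega)$. Therefore $r^\circ$ is a defect, and $r\cdot r^\circ\ge1-2\omega$. The hypothesis forces $\omega\ge\vartheta/2$, which proves the claim. ∎

**A local monotone quantity.** Call a defect $n$ *pinned* during an interval of steps if $\Xi^{(k+1)}\cdot n=1$ throughout. In that case, treat $V_n$ as one block and every other site as its own block, and set $u_k=r_k-(r_k\cdot n)n$. We also use the version with no pinned defect, in which all blocks are sites and $u_k=r_k$.

For a union $A$ of blocks, define

$$Y_A(k)^2=\sum_{e\in\mathcal E_A}u_k(e)^2+|\mathcal E_A|\,\rho_k^2.$$

Then

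$$Y_A(k+1)^2\le Y_A(k)^2-2\alpha_{k+1}h_A(u_k). \tag{S3}$$

If $A$ contains a pinned defect, the maximum in $h_A$ is here restricted to configurations with $\Xi\cdot n=1$.

To prove (S3), replace the spins of the ground state in $A$ by an optimal configuration, or by its negative. The boundary terms of these two competitors cancel on average. Hence $\sum_{\mathcal E_A}u_k(e)\Xi_e^{(k+1)}\ge h_A(u_k)$. Now expand the square. The term quadratic in $\alpha_{k+1}$ is at most $|\mathcal E_A|\alpha_{k+1}^2$, and (2) cancels it.

For a pinned plaquette, the four numbers $u_e\operatorname{sgn}n_e$ sum to zero, and any one of the four bonds may be the violated one. So $h_{V_n}(u)\ge\frac23\max|u_e|$ over the plaquette. For a pinned bond, $u$ vanishes on that bond. Two distinct blocks share at most one bond, and reversing one block satisfies it. It follows that each block's $Y$ is nonincreasing, and that

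$$h_{A(e)}(u)\ge\tfrac23|u_e|, \tag{S4}$$

where $A(e)$ is the union of the blocks containing the ends of $e$.

**A first decay bound.** Whp $\rho_0\le2$, and the site average of $Y_i(0)^{12}$, with nothing pinned, is bounded. We work on this event.

Since $|r_k(e)|\le Y_i(0)$ for $e\ni i$, Hölder's inequality and Lemma 5 give $\alpha_{k+1}\ge c\rho_k^{11/5}$. By (2) and convexity, $\rho_{k+1}^{-1/5}\ge\rho_k^{-1/5}+c'\alpha_{k+1}$. Hence

$$\alpha_{k+1}\le\rho_k\le\min(2,\,CS_k^{-5}). \tag{S5}$$

Let $B_\ell$ be the set of sites within $\ell^\infty$-distance $\ell$ of a given site $x$.

**Lemma 6.** *Let $\delta\le M\le S$. Suppose that, at a step $k_0$ with $S_{k_0}\ge S/10$, all blocks meeting $B_\ell$ have $Y\le M$. Once $S_k\ge S_{k_0}+C_0M$, all blocks meeting $B_{\ell-C_0\ln S}$ have $Y\le\delta$. If a defect is pinned, we assume that it stays pinned until step $k$.*

*Proof.* Let $A$ be a block meeting $B_{\ell-2}$. Summing (S3) and using (S4) gives

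$$\sum_{k_0\le j<k}\alpha_{j+1}\sum_{e\in\mathcal E_A}|u_j(e)|\le CM^2.$$

If $S_k-S_{k_0}\ge4CM$, some $j$ has $\sum_{\mathcal E_A}|u_j(e)|\le M/4$. By (S5), $\rho_j=o(\delta)$, so $Y_A(k)\le Y_A(j)\le M/2$.

Iterate this halving $O(\ln S)$ times. The required increments of $S_k$, including overshoots, form a geometric series with sum $O(M)$. ∎

Let $D=\lceil\ln^2S\rceil$, and let $Z_x$ be the norm of $J$ on the bonds touching $B_D$. Call $x$ *regular* if $Z_x\le(1+\eta)S$. Define

$$r_k^*=\sum_n(J\cdot n-S_k)_+\,n.$$

**Lemma 7.** *There is $\eta=\eta(d)>0$ such that the following holds at every regular site $x$. At most one defect in $B_D$ has $J\cdot n\ge(1-\eta)S$. Whenever $S_k\ge(1-\eta)S$, we have $|r_k-r_k^*|\le C\delta$ on all bonds touching $B_3$.*

*Proof.* We fix a small $\vartheta$ first and choose $\eta\le\vartheta$ later. Distinct defects have $n\cdot n'\le\frac12$, so in $B_D$ they satisfy $J\cdot(n+n')\le\sqrt3Z_x$. Hence at most one defect in $B_D$ has $J\cdot n\ge(1-\vartheta)S$.

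*Case 1: such a defect $n$ exists.* The part of $J$ orthogonal to $n$ has norm at most $2\sqrt\vartheta S$ on the bonds touching $B_D$. Put $M=3\sqrt\vartheta S$. If $V_n$ misses $B_{D/2}$, Lemma 6 on that ball, with nothing pinned, gives the claim.

Otherwise make $V_n$ a block, so that initially all blocks meeting $B_{D-1}$ have $Y\le M$. Note that

$$r_k\cdot n>\sum_{e\in\mathcal E_{V_n}}|u_k(e)|\quad\Longrightarrow\quad\Xi^{(k+1)}\cdot n=1, \tag{S6}$$

since otherwise changing spins in $V_n$ would improve the ground state. The sum in (S6) is at most $C_1Y_{V_n}(k)$.

Let $k_1$ be the first step with $r_k\cdot n\le C_1Y_{V_n}(k)$. Until then $n$ is pinned, and $r_k=(J\cdot n-S_k)n+u_k$. For small $\vartheta$, we get $S_{k_1}\ge(1-\vartheta)S-C_1M\ge S/2$.

Apply Lemma 6 from the first step with $S_k\ge S/10$. It gives $Y\le\delta$ on all blocks meeting $B_{3D/4}$, whenever $k\le k_1$ and $S_k\ge S/2$. This proves the claim before $k_1$.

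At $k_1$ we have $-\delta\le J\cdot n-S_{k_1}\le C_1\delta$, so both $r_{k_1}$ and $r^*_{k_1}$ are $O(\delta)$ near $x$. They stay so, by (S3) with nothing pinned.

*Case 2: no such defect exists.* Nothing is pinned. By averaging over $\ell\in[D/2,D]$, choose a shell of sites at distance $\ell$ from $x$ on which

$$\sum_iY_i(0)^2=O(S^2/D+D^d)=o(S^2).$$

Take $A=B_\ell$. The bonds leaving $A$ touch this shell. So at every step, the squared norm of $r_k$ on $\mathcal E(A)$ is $Y_A(k)^2-o(S^2)$.

From (S3),

$$Y_A(k+1)\le Y_A(k)-\alpha_{k+1}\,\frac{h_A(r_k)}{Y_A(k)}.$$

For fixed $\varepsilon$, Lemma 5 makes the last ratio at least $1-o(1)$ as long as $Y_A\ge\varepsilon S$.

Early on the ratio is larger. If $S_k\le\vartheta S/4$, then every defect in $A$ has $r_k\cdot n\le(1-3\vartheta/4)S$. If also $Y_A\ge(1-\vartheta/2)S$, Lemma 5 makes the ratio at least $1+c\vartheta/5-o(1)$.

Initially $Y_A\le(1+\eta+o(1))S$. Whether or not $Y_A$ drops below $(1-\vartheta/2)S$ in the early phase, the first step with $S_k\ge\vartheta S/4$ therefore has

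$$Y_A(k)+S_k\le(1+\eta-b+o(1))S,$$

where $b\in(0,\vartheta/4]$ depends only on $\vartheta$ and $d$. This bound persists until $Y_A<\varepsilon S$.

Choose $\eta=b/8$ and $\varepsilon=b/(4C_0)$. At the first step with $S_k\ge(1-b/2)S$ we have $Y_A<\varepsilon S$. Lemma 6 then gives $|r_k|\le\delta$ near $x$ once $S_k\ge(1-\eta)S$. At those steps $r_k^*$ vanishes near $x$. ∎

## S5 Derivation of Theorem 2

Put $t_k=S(S_k-S)$ and $\lambda_n=(J\cdot n-S_k)_+$. Call $n$ *live* if $\lambda_n>0$. Until the last two steps of the proof, estimates are uniform over $k$ with $t_k$ in a fixed bounded interval.

**Counting defects.** Gaussian tail asymptotics and (4) give

$$\frac1{|\mathcal E|}\sum_{n\ \rm live}\lambda_n^p=\frac{p!\,e^{-t_k}+o(1)}{2\kappa S^p},\qquad p=0,1,2. \tag{S7}$$

At a fixed threshold this follows from Chebyshev's inequality. Each term depends on boundedly many others, so the relative variance is $O(\kappa/N)$. Monotonicity in the threshold makes the estimate uniform.

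The variable $Z_x^2$ is chi-square with $o(S^2)$ degrees of freedom. Hence $\mathbb E[(1+Z_x^2)1\{x\text{ irregular}\}]\le\kappa^{-(1+\eta)^2+o(1)}$. By Markov's inequality, whp

$$\frac1{|\mathcal E|}\sum_{x\ \rm irregular}(1+Z_x^2)\le\kappa^{-1-\eta}.$$

On bonds at $x$, both $r_k$ and $r_k^*$ are $O(1+Z_x)$. So bonds and defects with no regular site are negligible in all sums below. The other live defects, which we call regular, are isolated by Lemma 7.

**The residual.** Every defect has $r_k\cdot n\ge J\cdot n-S_k$. Together with (S7) and the disjointness of the regular live defects, this gives

$$\frac{\|r_k^*\|^2}{|\mathcal E|}=\frac{e^{-t_k}+o(1)}{\kappa S^2},\qquad r_k\cdot r_k^*\ge(1-o(1))\|r_k^*\|^2. \tag{S8}$$

In particular $\rho_k^2\ge(e^{-t_k}-o(1))/(\kappa S^2)$.

For the upper bound, Lemmas 7 and 5 give

$$\frac{\|r_k-r_k^*\|^2}{|\mathcal E|}\le C\delta\,\frac{\|r_k\|_1+\|r_k^*\|_1}{|\mathcal E|}+o(\rho_k^2)\le C'\delta\,\alpha_{k+1}+o(\rho_k^2).$$

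Fix $\varepsilon>0$. Suppose that $\|r_j-r_j^*\|>\varepsilon\|r_j\|$ for all $j<k$ with $t_j\ge t_k-\varepsilon$. Then $\alpha_{j+1}\ge c\varepsilon^2\rho_j^2/\delta$, and (2) gives

$$\rho_{j+1}^2\le\rho_j^2\exp(-c\varepsilon^2\alpha_{j+1}/\delta).$$

These coefficients sum to at least $\varepsilon/(2S)$, so $\rho_k^2\le4e^{-c\varepsilon^3S^3/2}$. This contradicts the lower bound, since $\ln\kappa\sim S^2/2$.

Some such $j$ therefore has $\|r_k\|\le\|r_j\|\le\|r_j^*\|/(1-\varepsilon)$. Letting $\varepsilon\to0$ and using (S8), we obtain

$$\rho_k^2=\frac{e^{-t_k}+o(1)}{\kappa S^2},\qquad\|r_k-r_k^*\|=o(\|r_k\|). \tag{S9}$$

**The step size.** Consider the regular defects with $\lambda_n>C_2\delta$, for a large constant $C_2$. Lemma 7 and (S6), applied at step $k-1$, show that each has $\Xi^{(k)}\cdot n=1$.

Form a trial pattern that equals $\xi^{(k)}$ on these defects and equals its checkerboard flip elsewhere. A complete flip would give $-r_k\cdot\Xi^{(k)}=0$, by (2). Each restored defect adds $2\lambda_n-O(\delta)$. Hence (S7) gives

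$$\alpha_{k+1}\ge\frac{e^{-t_k}-o(1)}{\kappa S}.$$

Put $\Delta_k=t_{k+1}-t_k=S\alpha_{k+1}$, which is $o(1)$ by (S5). Put $b_k=\kappa e^{t_k}\Delta_k$, so that $b_k\ge1-o(1)$. Sum (2) over the steps with $|t_k|\le B$, and use (S9):

$$\sum_ke^{-t_k}b_k\Delta_k=\kappa S^2\sum_k\alpha_{k+1}^2=e^B-e^{-B}+o(1)=\sum_ke^{-t_k}\Delta_k+o(1).$$

Therefore $\sum_k|b_k-1|\Delta_k=o(1)$. Since $1=\kappa e^{t_k}\Delta_k/b_k$, two conclusions follow. All but $o(\kappa)$ of these steps have $b_k=1+o(1)$. For $|t|\le B$, the number of steps with $-B\le t_k\le t$ is

$$\kappa\,(e^t-e^{-B}+o(1)). \tag{S10}$$

**The early steps.** For integers $1\le j\le S$, the expected number of bonds with $|J_e|>S-(j-1)/S$ is at least $c|\mathcal E|e^{j/2}/\kappa$. By Chebyshev's inequality, all these counts exceed half their means, except with probability $O(\kappa/N)$.

If $t_k<-j$, each such bond still has $|r_k(e)|\ge1/S$. Lemma 5 then gives $\Delta_k\ge c'e^{j/2}/\kappa$. So at most $1+C\kappa e^{-j/2}$ steps have $-j-1\le t_k<-j$. Since $t_0=-S^2$, at most $1+C\kappa S^2e^{-S/2}$ steps have $t_k<-\lfloor S\rfloor$. In total, at most $C\kappa e^{-B/2}+o(\kappa)$ steps have $t_k<-B$.

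**Conclusion.** Combining this with (S10) and letting $B\to\infty$ gives

$$t_\mu=\ln(\mu/\kappa)+o(1),\qquad\kappa\le\mu\le2\kappa.$$

Part (a) now follows from (S9) and $S^2\sim2\ln\kappa$. Part (b) follows from $t_\kappa\to0$ and $\alpha_{\mu+1}=b_\mu e^{-t_\mu}/(\kappa S)$.

Replacing $S_\kappa$ by $S$ changes $O(|\mathcal E|/\kappa)$ amplitudes in $r_\kappa^*$, each by $o(1/S)$. So (S9) gives (5). Finally, the count (S7) with $p=0$ applies separately to single bonds and to plaquettes, with weights $2$ and $4(d-1)$. This gives the number of defects, their proportions and the exponential law in part (c). ∎
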